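# An elementary proof of the classification of arational trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reynolds proved that a tree in the boundary of Outer space is arational if and only if it is indecomposable and either free or dual to a minimal filling measured lamination on a once-punctured surface. We give a short proof using folds of finite graphs, one counting inequality, and Whitehead's cut-vertex lemma. It needs no Rips machine, no approximation by geometric trees and no ergodic decomposition.

## 1. Introduction

Let $F$ be a free group of rank $N\ge2$. Trees are $\mathbb R$-trees, actions are isometric, and arcs are compact and non-degenerate. Two sets *overlap* if their intersection contains an arc. Let $\partial cv_N$ be the set of non-trivial minimal very small $F$-trees that are not both free and simplicial. The only part of "very small" that we use is that the pointwise stabilizer of an arc is trivial or cyclic.

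A tree $T\in\partial cv_N$ is *arational* if no non-trivial proper free factor acts with dense orbits on an invariant subtree, which may be a point. A $G$-tree is *indecomposable* [Gu08] if, for all arcs $I$ and $J$, there are translates $g_1I,\dots,g_rI$ covering $J$ such that consecutive ones overlap.

**Theorem** (Reynolds [Re12, Theorem 1.1]). *For $T\in\partial cv_N$ the following are equivalent.*

1. *$T$ is arational.*
2. *$T$ is indecomposable, and if $T$ is not free, then it is dual to a measured geodesic lamination with minimal and filling support on a once-punctured surface.*

The surface may be non-orientable.

### Previous proofs

Reynolds' proof uses:

- Levitt's decomposition into a graph of actions [Le94];
- approximation by geometric trees, Imanishi's theorem, and the indecomposability of minimal components [GLP94, Gu08];
- Guirardel's finiteness theorem for ergodic length measures [Gu00];
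- the Rips machine and its classification of minimal components;
- a lemma of Bestvina and Feighn on surfaces glued to graphs [BF94, Lemma 4.1];
- his own theorem on subgroups acting on indecomposable trees [Re11].

Horbez [Ho14, §4] extended the "free or surface" dichotomy to free products, again using the structure theory of geometric trees. Bestvina and Reynolds [BR15, §4] sketch another route, which treats geometric and non-geometric trees separately. For the latter they use a geometric resolution and a folding path whose volumes tend to zero.

### What is new

We prove the whole theorem without any of the results in the list above, and without distinguishing geometric from non-geometric trees.

Call a group acting on a tree *short* if it has non-trivial elements of arbitrarily small translation length, where length zero is allowed. The theorem follows at once from three propositions.

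**Proposition A.** *Let a finitely generated free group $G$ act on a tree. Suppose that $G$ is short and no proper free factor is short. Then either $G$ is cyclic and fixes a point, or $G$ contains a hyperbolic element and acts indecomposably on its minimal subtree.*

**Proposition B.** *Let $T$ be a minimal indecomposable $F$-tree with trivial arc stabilizers, in which every primitive element is hyperbolic. Then no proper free factor of $F$ is short.*

**Proposition C.** *Let $T$ be a minimal non-free $F$-tree with trivial arc stabilizers, on which every proper free factor acts freely. Then $T$ is dual to a minimal filling measured geodesic lamination on a once-punctured surface.*

The main new argument is the proof of Proposition C, which replaces the Rips machine. A shortest elliptic word must be the boundary word of a surface, because otherwise the medians of the fixed points of its cyclic permutations produce a shorter elliptic word.

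Proposition A develops the idea of vanishing volume from [BR15]. Its last step resembles the proof that the local Whitehead graphs of a fully irreducible automorphism are connected [BFH97]. Proposition B is Reynolds' counting argument from [Re11], with Proposition A replacing the ergodic theory. The recognition of surfaces through cut sets and Whitehead graphs goes back to Otal [Ot92]; see also Cashen [Ca16].

## 2. Preliminaries

Write $|X|$ for the total length of $X$, $\ell_T$ for translation length, and $B^\pm=B\cup B^{-1}$ for the letters of a basis $B$. We use the following classical facts.

**Free factors.** If $A$ is a free factor of a finitely generated free group $G$ and $A\le H\le G$, then $A$ is a free factor of $H$. By comparing ranks, increasing sequences of free factors stabilize. Also, if $g\notin A$, then $\langle A,g\rangle$ has rank $\operatorname{rk}A+1$, so $g$ extends any basis of $A$ to a basis of $\langle A,g\rangle$. A combinatorial map of finite connected graphs that is injective on edges embeds the fundamental group as a free factor, since it only identifies vertices and adds edges.

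**Trees** [Ch01]. Trees are exactly the connected metric spaces satisfying the four-point condition. A group $A$ containing a hyperbolic element has a unique minimal invariant subtree $T_A$. A map of trees is a *morphism* if every arc is a finite union of arcs on which the map is isometric. A surjective morphism is either an isometry or it *folds*, meaning that it identifies two arcs that meet only in a common endpoint.

**Whitehead's lemma** [Wh36]. The *Whitehead graph* of a cyclically reduced word $c=c_1\cdots c_m$ has vertex set $B^\pm$ and, for each $i$ mod $m$, an edge joining $c_i^{-1}$ to $c_{i+1}$. It has no loop edges. *If $c$ lies in no proper free factor and no automorphism shortens it, this graph is connected and has no cut vertex.*

We recall the reason. If $a\in Z\subset B^\pm$ and $a^{-1}\notin Z$, there is an automorphism that changes the cyclic length by the number of edges leaving $Z$ minus the valence of $a$ [LS77, Proposition I.4.16]. Every generator occurs in $c$, so minimality forces each component to be closed under inversion. Consecutive letters of $c$ then lie in one component, so the graph is connected. If $a$ were a cut vertex, we could shorten $c$ by letting $Z$ consist of $a$ and a complementary component not containing $a^{-1}$.

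**Surfaces** [Le83], [CB88], [Ka01, Chapter 11]. Let $\Sigma$ be a hyperbolic surface of finite area.

- **(S1)** Consider a measured foliation of $\Sigma$ with at least three prongs at each interior singularity and at least one at each puncture. The infimum of the transverse measures of paths is a pseudometric on $\widetilde\Sigma$, whose metric quotient is the *dual tree*. It is also the dual tree of the compactly supported measured geodesic lamination obtained by straightening the leaves.
- **(S2)** If such a lamination is minimal and filling, only peripheral elements are elliptic in its dual tree. Otherwise some simple closed geodesic is a leaf or misses the support, and is therefore elliptic.

For non-orientable surfaces these follow by passing to the orientation cover.

We also need three easy lemmas. For an arc $I$ in a $G$-tree, put
$$G(I)=\langle\, g\in G : gI\text{ overlaps }I\,\rangle .$$

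**Lemma 1.** *A minimal $G$-tree is indecomposable if and only if $G(I)=G$ for every arc $I$.*

*Proof.* The translates $gI$ and $hI$ are joined by a chain of consecutively overlapping translates exactly when $g^{-1}h\in G(I)$. If $G(I)=G$, then $GI$ is an invariant subtree, so it is the whole tree. A chain joining translates that contain the endpoints of an arc $J$ covers $J$.

Conversely, given $g$, choose an arc $J$ overlapping both $I$ and $gI$. A chain covering $J$ has a member overlapping $I$ and a member overlapping $gI$. Hence $g\in G(I)$. ∎

**Lemma 2.** *An indecomposable tree $T\in\partial cv_N$ has trivial arc stabilizers.*

*Proof.* Suppose that $u\neq1$ fixes an arc $I$. If $gI$ overlaps $I$, then $u$ and $gug^{-1}$ fix a common arc, so they commute. In a free group this forces $g$ to commute with $u$. Thus $F(I)$ is cyclic, contradicting Lemma 1. ∎

**Lemma 3.** *Suppose a $G$-tree $S$ is the union of the translates of finitely many arcs, and $G$ is not short. Then $S$ is the universal cover of a finite metric graph $S/G$.*

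*Proof.* Choose $\sigma>0$ with $\ell_S(g)\ge3\sigma$ for all $g\ne1$. Fix an arc $e$ and a ball of radius $\sigma$. For each $g$ such that $ge$ meets the ball, choose $y_g\in e$ with $gy_g$ in the ball. The points $y_g$ are pairwise at distance at least $\sigma$, so there are finitely many such $g$. Thus $S$ is a locally finite union of arcs. It is therefore a locally finite simplicial tree, and $G$ acts freely, discretely and cocompactly. ∎

A minimal $F$-tree is the union of the translates of the segments $[p,bp]$, where $p$ is any point and $b$ runs over a basis. Hence **$F$ is short in every $T\in\partial cv_N$**.

## 3. Folding: proof of Proposition A

A short cyclic group fixes a point, so assume that $G$ has rank $n\ge2$. Basis elements generate proper free factors, so they are hyperbolic. Let $T$ be the minimal subtree.

### Step 1. Fold until loops become short

Choose a basis $B$ and a point $p$ on the axis of some $b_0\in B$. Let $S_0$ be the Cayley tree, where edges labelled $b$ have length $d(p,bp)$. Let $f:S_0\to T$ send $g$ to $gp$ and be isometric on edges. It is onto, by minimality.

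At every vertex, the edges labelled $b_0$ and $b_0^{-1}$ map to different directions. So every edge of $S_0$ extends to a line on which $f$ is isometric.

Let $\mathcal D$ be the set of invariant pseudometrics $d$ on $S_0$ such that
$$d_T(fx,fy)\le d(x,y)\le d_{S_0}(x,y)$$
and the metric quotient $S_d$ is a tree. The edges of $S_0$ embed isometrically in $S_d$, so $f$ factors into morphisms $S_0\to S_d\to T$. The infimum of a chain in $\mathcal D$ lies in $\mathcal D$, because the quotient remains connected and the four-point condition passes to limits.

Put $\operatorname{sys}(d)=\inf\{d(x,gx):x\in S_0,\ g\neq1\}$ and $\mathcal D_+=\{d\in\mathcal D:\operatorname{sys}(d)>0\}$. For $d\in\mathcal D_+$, Lemma 3 shows that $S_d/G$ is a finite graph. It has no vertex of valence one, since $S_d$ is a union of lines.

Since $G$ is short in $T$, the map $S_d\to T$ is not an isometry, so it folds two arcs. Equivariantly identifying sufficiently short initial segments of these arcs gives a smaller element of $\mathcal D_+$. Thus $\mathcal D_+$ has no minimal element.

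By Zorn's lemma, some chain in $\mathcal D_+$ has its infimum outside $\mathcal D_+$. Along this chain $\operatorname{sys}$ has infimum zero. Extracting a decreasing sequence gives surjective equivariant morphisms
$$S_0\to S_1\to S_2\to\cdots\to T$$
such that the shortest cycle in $\Gamma_k=S_k/G$ has length tending to zero.

### Step 2. The volume $|\Gamma_k|$ tends to zero

Choose $x_k\in\Gamma_0$ whose image in $\Gamma_k$ lies on a shortest cycle. Pass to a subsequence with $x_k\to x$, and use the images of $x$ as base points.

Fix $r>0$, and let $U_k\subset\Gamma_k$ be the closed ball of radius $r$ about the base point. The groups $\pi_1U_k$ form an increasing sequence of free factors of $G$, so they stabilize at a free factor $A$. For large $k$, the ball $U_k$ contains a shortest cycle of $\Gamma_k$. Since $\ell_T\le\ell_{S_k}$, the group $A$ is short in $T$. Hence $A=G$.

As $\Gamma_k$ has no vertex of valence one, $U_k=\Gamma_k$ for large $k$. Since $r$ was arbitrary, $\operatorname{diam}\Gamma_k\to0$. After erasing vertices of valence two, $\Gamma_k$ has at most $3n-3$ edges, each of length at most $2\operatorname{diam}\Gamma_k$. So $|\Gamma_k|\to0$.

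### Step 3. Indecomposability

By Lemma 1 we must show that $G(I)=G$ for each arc $I\subset T$. Shrinking $I$ can only decrease $G(I)$, so assume that $I=f(I_0)$ with $I_0$ inside an edge of $S_0$. Let $I_k$ be the image of $I_0$ in $S_k$, and put $H_k=G(I_k)$. Our maps are isometric on these arcs, so overlaps persist:
$$H_0\le H_1\le\cdots\le G(I).$$

Subdivide $\Gamma_k$ so that $I_k$ is a union of edges. Then $Y_k=H_kI_k$ is a subtree, and $gY_k$ shares an edge with $Y_k$ only if $g\in H_k$. So $Y_k/H_k\to\Gamma_k$ is injective on edges, and $H_k$ is a free factor. The sequence therefore stabilizes at a free factor $H\le G(I)$.

Let $0<\varepsilon\le|I|$ and choose $k$ with $|\Gamma_k|<\varepsilon$. A subarc of $I_k$ of length $\varepsilon$ runs twice over some segment of $\Gamma_k$, so it overlaps its translate by some $g\neq1$. Then $g\in H$ and $\ell_T(g)\le\varepsilon$. Thus $H$ is short, and so $H=G$. ∎

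## 4. A counting inequality and Proposition B

The next lemma is part of [GLP94, Proposition 6.1]. We include a direct proof, by the usual amenability argument.

**Lemma 4.** *Let a free group with finite basis $B$ act on a tree with trivial arc stabilizers, and let $K$ be a finite union of arcs. Then*
$$\sum_{b\in B}|K\cap bK|\le|K|.$$
*In particular, if almost every point of $K$ lies in $aK$ for at least two letters $a\in B^\pm$, then almost every point does so for exactly two.*

*Proof.* Delete finitely many points of $K$ and lay out the remaining open segments isometrically and disjointly in $\mathbb R$. Up to finitely many points, each $K\cap b^{-1}K$ is a finite disjoint union of open intervals on which $b$ agrees with an isometry of $\mathbb R$. List these intervals, for all $b\in B$, as $X_j$, with corresponding generators $b_j$ and isometries $s_j$.

The group $\langle s_j\rangle\le\operatorname{Isom}(\mathbb R)$ is finitely generated and virtually abelian. So, given $\varepsilon>0$, it has a finite non-empty subset $\Phi$ with
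$$\#(\Phi\cap s_j^{-1}\Phi)\ge(1-\varepsilon)\,\#\Phi\quad\text{for all }j.$$

For $t\in\mathbb R$, form a graph whose vertices are the $\varphi\in\Phi$ with $\varphi t\in K$. Draw an edge labelled $b_j$ from $\varphi$ to $s_j\varphi$ whenever $\varphi t\in X_j$ and $s_j\varphi\in\Phi$.

Each vertex has at most one incoming and one outgoing edge with a given label. So an embedded cycle would spell a non-empty reduced word. The corresponding product of the $s_j^{\pm1}$ is the identity, so a non-trivial group element would fix an arc. The graph is therefore a forest, and has at most as many edges as vertices. Integrating over $t$ gives
$$\sum_j|X_j|\cdot\#(\Phi\cap s_j^{-1}\Phi)\le|K|\cdot\#\Phi .$$
Let $\varepsilon\to0$. Both assertions follow, since $|K\cap bK|=|K\cap b^{-1}K|$. ∎

*Proof of Proposition B.* Let $A$ be a short free factor of least rank, if there is one. We show that $A=F$. Primitive elements are hyperbolic, so Proposition A shows that $A$ acts indecomposably on $T_A$. Fix an arc $I\subset T_A$. By Lemma 1 it suffices to prove $F(I)\le A$.

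Suppose that $g\notin A$ and $\delta=|I\cap gI|>0$. Choose a basis $B$ of $A$ and an arc $E\subset T_A$ with $|E|<\delta$. Starting from $K=E$, add the $A$-translates of $E$ to $K$ one at a time, in order of word length. By indecomposability, $I\subset K$ after finitely many steps.

Each new translate lies in $aK$ for some $a\in B^\pm$. Adding it therefore increases $|K\cap aK|$ by at least as much as it increases $|K|$. So at every stage
$$\sum_{b\in B}|K\cap bK|\ge|K|-|E|.$$
Once $I\subset K$ we also have $|K\cap gK|\ge\delta>|E|$. This contradicts Lemma 4 for the basis $B\cup\{g\}$ of $\langle A,g\rangle$. ∎

## 5. A shortest elliptic word: proof of Proposition C

Choose a basis $B$ of $F$ and a non-trivial elliptic element $c=c_1\cdots c_m$ so that **the word length $m$ is least among all such pairs**. Then $c$ is cyclically reduced and lies in no proper free factor. Its Whitehead graph $W$ is connected and has no cut vertex.

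Let $p_0$ be fixed by $c$, and put $p_i=(c_1\cdots c_i)^{-1}p_0$. Thus $p_{i-1}=c_ip_i$, with indices mod $m$. These $m$ points are distinct, since otherwise a proper subword of $c$ would be elliptic.

Identify $P=\{p_0,\dots,p_{m-1}\}$ with the edge set of $W$, so that $p_i$ is the edge joining $c_i^{-1}$ to $c_{i+1}$. For $a\in B^\pm$, let $P_a\subset P$ be the set of edges at $a$. Let $K$ and $K_a$ be the convex hulls of $P$ and $P_a$ in $T$. From $p_{i-1}=c_ip_i$ we get
$$P_a=aP_{a^{-1}},\qquad K_a=aK_{a^{-1}}\subset K\cap aK,\qquad \sum_{b\in B}\#P_b=m. \tag{1}$$

For $C\subset P$, let $\partial C$ be the set of letters $a$ such that $P_a$ meets both $C$ and $P\setminus C$. Since $W$ is connected and has no loop edge or cut vertex,
$$\#\partial C\ge2\qquad\text{whenever }\emptyset\ne C\subsetneq P. \tag{2}$$
Taking $C$ to be a single edge shows that $\#P_a\ge2$ for every $a$.

### Step 1. The trees $K_a$ cover $K$ exactly twice

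Call $x\in K$ *regular* if it is neither in $P$ nor a branch point of $K$. Such a point separates $P$ into two non-empty sets $C_x$ and $P\setminus C_x$. Moreover, $x\in K_a$ if and only if $a\in\partial C_x$.

By (1), (2) and Lemma 4, $\#\partial C_x=2$ for almost every $x$. The partition is locally constant in $x$, so
$$\text{every regular point lies in $K_a$ for exactly two letters $a$.} \tag{3}$$

### Step 2. The Whitehead graph is a circle

For $y\in K$, partition $P$ into *classes at $y$*. Points in the same component of $T\setminus\{y\}$ form a class, and if $y\in P$ it forms a class by itself.

Every class $C$ has $\#\partial C=2$. For $C=\{y\}$ this follows from (2), since an edge of $W$ has only two ends. Any other class is cut off by a regular point near $y$, so (3) applies.

Define
$$M_a=\{y\in K: P_a\text{ meets at least three classes at }y\}.$$
This is the set of medians of triples of distinct points of $P_a$. Equivalently, attach a new edge to $K_a$ at each point of $P_a$. The resulting tree has $\#P_a$ endpoints, and $M_a$ is its set of branch points. Hence
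$$\#M_a<\#P_a,\qquad M_a=aM_{a^{-1}},\qquad M_a\ne\emptyset\ \text{ if }\ \#P_a\ge3. \tag{4}$$

**Claim.** *A point $y\in M_a$ also lies in $M_{a'}$ for some letter $a'\ne a$.*

Form a graph with vertex set $B^\pm$ and one edge for each class $C$ at $y$, joining the two letters of $\partial C$. If $P_{a'}$ meets $k\ge2$ classes, then $a'$ is an end of exactly those $k$ edges. Otherwise $a'$ is isolated.

If the claim fails, then $a$ has valence at least three and every other vertex has valence zero or two. Leave $a$ along an edge and continue through vertices of valence two until the path returns to $a$. Let $Q\subset P$ be the union of the classes on this cycle. The cycle uses only two edges at $a$, so $Q\ne P$. It uses both edges at each of its other vertices, so $\partial Q\subset\{a\}$. This contradicts (2) and proves the claim.

Now form a finite graph $\Theta$ with vertex set $\bigcup_aM_a$. For each $b\in B$ and $y\in M_b$, draw an edge labelled $b$ from $y$ to $b^{-1}y$. By (4), the half-edges at $y$ correspond bijectively to the letters $a$ with $y\in M_a$. By the claim, every vertex has valence at least two.

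If $\Theta$ were non-empty, it would contain an embedded cycle. The label of that cycle would be a non-empty reduced word fixing a point of $T$, of length at most
$$\sum_{b\in B}\#M_b<\sum_{b\in B}\#P_b=m .$$
This contradicts the choice of $c$. So every $M_a$ is empty, every $P_a$ has two elements, and $W$ is a circle.

### Step 3. The foliated surface

Since $W$ is a circle, there is a $2N$-gon $D$ with vertex set $P$ and, for each letter $a$, a side $\sigma_a$ joining the two points of $P_a$. Triangulate $D$ by diagonals.

Define $f:D\to K$ to be the identity on $P$ and to send each edge homeomorphically onto the arc between its endpoints. Extend it over each triangle by the standard collapse onto the convex hull of the three vertices. In a triangle, the fibres are the arcs cutting off corners, together with one central fibre. The central fibre is a three-pronged star or, if the hull is an arc, a segment from the middle vertex to the opposite side.

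Take copies $gD$ for $g\in F$. Glue $g\sigma_a$ to $ga\sigma_{a^{-1}}$ so that $f$ extends equivariantly, which is possible by (1). Removing the vertices leaves a simply connected surface $\widetilde\Sigma$, whose tiling is dual to the Cayley tree, and an equivariant map $f:\widetilde\Sigma\to T$.

The quotient $\Sigma=\widetilde\Sigma/F$ has fundamental group $F$ and negative Euler characteristic. It has exactly one puncture, because the side pairings identify $p_i$ with $p_{i-1}$ for every $i$.

The fibres of $f$, with length pulled back from $T$, define a measured foliation $\mathcal F$ of $\Sigma$ whose interior singularities have three prongs. There is at least one prong at the puncture. Otherwise the nearby leaves would be circles around it, and a peripheral element would fix an arc of $T$.

Let $T_{\mathcal F}$ be the dual tree given by (S1). The map $f$ induces a $1$-Lipschitz map $\bar f:T_{\mathcal F}\to T$, which is isometric on the image of each edge of the triangulation. Finitely many such images cover any arc, so $\bar f$ is a morphism. It is onto by minimality.

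### Step 4. The map $\bar f$ is an isometry

Let $g=a_1\cdots a_k$ be a reduced word such that $J=K\cap gK$ contains an arc. Put $g_j=a_1\cdots a_j$. We claim that
$$g_j^{-1}J\subset K_{a_{j+1}}\qquad(0\le j<k). \tag{5}$$

Let $L=K\cup\bigcup_{0<j<k}g_j^{-1}J$. It contains $g_j^{-1}J$ for all $0\le j\le k$. For $0<j<k$, the set $g_j^{-1}J$ lies in both $a_{j+1}L$ and $a_j^{-1}L$, and these two letters are distinct. Together with (3), this shows that almost every point of $L$ lies in $aL$ for at least two letters $a$.

By Lemma 4 there are exactly two such letters almost everywhere. On $K$ they must be the two letters given by (3). So $K\cap aL=K_a$ up to a null set, for every $a$.

Suppose that $g_j^{-1}J\subset K$, as is true for $j=0$. Then $g_j^{-1}J\subset K\cap a_{j+1}L$, so $g_j^{-1}J\subset K_{a_{j+1}}$ up to a null set. The inclusion is exact, because $J$ is a non-degenerate tree and $K_{a_{j+1}}$ is closed. By (1), $g_{j+1}^{-1}J\subset K$. This proves (5) by induction.

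Now exclude from $T$ the countable set consisting of all translates of non-regular points of $K$ and all one-point intersections $gK\cap hK$. Let $x$ be any other point. The fibre $f^{-1}(x)$ crosses each edge of the triangulation at most once, so it has no closed component within a polygon. By (3), its intersection with each polygon is empty or a single arc. By (5), if it meets two polygons, it crosses every side separating them.

So $f^{-1}(x)$ is a single leaf, and $\bar f^{-1}(x)$ is a single point. Since this holds for all but countably many $x$, the morphism $\bar f$ cannot fold. It is an isometry.

### Step 5. The lamination is minimal and filling

By (S1), $T$ is dual to a measured geodesic lamination on $\Sigma$. If this lamination were not minimal and filling, (S2) would give an elliptic simple closed geodesic $\gamma$.

There is a simple arc disjoint from $\gamma$ that runs from the puncture to a thin neighbourhood of $\gamma$, around a boundary component of that neighbourhood, and back. It is essential, since neither $\gamma$ nor $\gamma^2$ is trivial or peripheral. Cutting along it gives a non-trivial free splitting of $F$ in which $\gamma$ is elliptic. So $\gamma$ lies in a proper free factor, contrary to the hypothesis. ∎

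## 6. Proof of the theorem

First, **$T$ is arational if and only if no proper free factor is short.** A non-trivial subgroup with a dense orbit in a subtree moves some point arbitrarily little by non-trivial elements, so it is short. Conversely, suppose some proper free factor is short, and take one of least rank. By Proposition A, it fixes a point or acts indecomposably on its minimal subtree. Indecomposable actions have dense orbits, so in both cases $T$ is not arational.

**(1) ⇒ (2).** The group $F$ is short by Lemma 3, and no proper free factor is short. By Proposition A, $T$ is indecomposable. By Lemma 2, its arc stabilizers are trivial. Proper free factors act freely, since they are not short. So if $T$ is not free, Proposition C gives the required lamination.

**(2) ⇒ (1).** Arc stabilizers are trivial by Lemma 2. Every primitive element is hyperbolic. This is clear if $T$ is free. In the surface case, elliptic elements are peripheral by (S2). As there is only one puncture, they vanish in $H_1(F;\mathbb Z/2)$, whereas primitive elements do not. By Proposition B no proper free factor is short, so $T$ is arational. ∎
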